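\documentclass[leqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cp}{\mathsf p}\newcommand{\cd}{\mathsf d}
\newcommand{\cv}{\mathsf v}\newcommand{\cw}{\mathsf w}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for periodic Hamiltonian KdV systems]{On the finite-time blow-up of small periodic solutions\\ of Hamiltonian KdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

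\begin{abstract}
We consider Hamiltonian systems of Korteweg--de Vries equations with quadratic nonlinearity and invertible dispersion matrix. They conserve the $L^2$ norm, which lies $3/2$ derivatives above scaling. We show that on the circle they are nevertheless not always globally regular. For an explicit system with sixteen components, a trigonometric polynomial of arbitrarily small size $\eps$ generates a solution whose gradient blows up at a time of order $1/\eps$. The singularity is produced by a cascade along resonant triads. The same system is globally wellposed on the line.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions $U=(u_1,\dots,u_N)\in\R^N$ of
\begin{equation}\label{K}\tag{K}
\left\{\begin{aligned}
&\partial_tU+A\,\partial_x^3U=\partial_x\nabla F(U),\qquad x\in\T=\R/2\pi\mathbb Z,\\
&U|_{t=0}=U_0,
\end{aligned}\right.
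\end{equation}
where $A$ is a constant invertible symmetric matrix and $F$ is a homogeneous cubic polynomial. Systems of this form describe several long waves travelling at the same speed. Examples are the models of Gear and Grimshaw \cite{GG} for internal waves and of Majda and Biello \cite{MB} for Rossby waves. Smooth solutions conserve
\[
\int|U|^2\,dx\qquad\text{and}\qquad\int\Big(\tfrac12AU_x\cdot U_x+F(U)\Big)dx .
\]
The scaling $U\mapsto\lambda^2U(\lambda^3t,\lambda x)$ preserves the $\dot H^{-3/2}$ norm, so the first quantity is both coercive and strongly subcritical. The question we address is whether smooth solutions of \eqref{K} are always global.

For $N=1$ the $L^2$ norm suffices, by Bourgain's theorem \cite{Bo93}. Babin, Ilyin and Titi \cite{BIT} explained this by the averaging effect of fast dispersive oscillations. If $A$ is definite, the Hamiltonian controls the $H^1$ norm, which is the basis of the global theory of Bona, Ponce, Saut and Tom \cite{BPST}. On the line, Ash, Cohen and Wang \cite{ACW} reached indefinite two-component systems by working in $L^2$. On the circle, Oh \cite{Oh} found that unequal dispersion coefficients create three-wave resonances, which can raise the threshold of the local theory up to $H^1$; see also Yang and Zhang \cite{YZ}. Global results for the periodic Majda--Biello system can be found in \cite{GST,WY}. With two components, such resonances require the dispersion coefficients to have the same sign. With three or more, resonances and an indefinite Hamiltonian can coexist. To our knowledge, global regularity in that situation has remained undecided.

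The question is also one of \emph{weak turbulence}. Bourgain \cite{Bo00} asked how fast a Hamiltonian equation on a torus can move energy to high frequencies. Large finite transfers were constructed in \cite{CKSTT}. Cascades taking infinite time are known for the Szeg\H o equation \cite{GeGr} and, very recently, for the cubic half-wave and Schr\"odinger equations \cite{Ch1,Ch2}. Cascades completed in finite time are known for dyadic models \cite{KP}, for Tao's averaged Navier--Stokes equation \cite{Tao}, and for certain resonant Hamiltonian systems \cite{BG}. The nonlinearities of these last models are prescribed in frequency space and are not differential. The singularities known for KdV-type equations have other causes, such as a critical power \cite{MM} or a non-coercive mass \cite{BW}.

We answer the question in the negative, by a cascade completed in finite time. Three difficulties have to be overcome.
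\begin{enumerate}
\item The nonlinearity is local and acts on all frequencies. Only the dispersion can select the interactions.
\item A resonant triad at most doubles the wave number, whereas the time frequency must be multiplied by eight at each doubling.
\item A wave created by a resonant triad is unstable and tends to decay back. The non-resonant terms spoil the phase relations that would prevent this.
\end{enumerate}

\subsection{Notation}
All periodic functions have zero mean, a property preserved by \eqref{K}. For $\gamma\ge0$ we set
\[
\|U\|_\gamma=\sum_{a}\sum_{k\ne0}|k|^\gamma|\hat u_a(k)| .
\]
This norm controls the $C^\gamma$ norm for $0<\gamma<1$, and $\|\partial_xU\|_{L^\infty}\le\|U\|_1$. There are two small parameters, a coupling constant $\delta$ and an amplitude $\eps$. We fix $\delta$ first and then take $\eps$ small in terms of $\delta$. In Sections \ref{s2}--\ref{s5}, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. We write
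\[
\sigma=2^{1/4},\qquad L=\log(1/\delta),\qquad\rho=\delta^{1/100},\qquad s^+=\max(s,0).
\]

\subsection{Results}
The Hessian of $F$ is symmetric, and $A\partial_x^3$ is skew-adjoint and commutes with Fourier multipliers. The energy method for symmetric hyperbolic systems \cite[Chapter 4]{BCD} therefore gives the following standard statement.

\begin{theorem}\label{local}
For smooth $U_0$, the system \eqref{K} has a unique maximal smooth solution on $[0,T^\star)$, with $T^\star\ge c/\|U_0\|_{H^2}$. If $T^\star<\infty$, then $\int_0^{T^\star}\|\partial_xU\|_{L^\infty}dt=\infty$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
For $N=16$ there exist an invertible diagonal matrix $A$, a homogeneous cubic polynomial $F$, a trigonometric polynomial $U^*$ and constants $\eps_0,C>0$ with the following property. For $0<\eps<\eps_0$, the solution of \eqref{K} with $U_0=\eps U^*$ has lifespan
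\[
C^{-1}\eps^{-1}\le T^\star\le C\eps^{-1}.
\]
For $0\le t<T^\star$ it satisfies
\[
\frac{C^{-1}}{T^\star-t}\le\|\partial_xU(t)\|_{L^\infty}\le\frac{C}{T^\star-t},\qquad\|U(t)\|_{C^{1/4}}\le C\eps,
\]
and $\|U(t)\|_{H^{2/3}}\to\infty$ as $t\to T^\star$. The same holds for every smooth datum with the symmetry \eqref{mirror} such that $\|U_0-\eps U^*\|_1\le\eps^2$.
\end{theorem}

The periodicity is essential.

\begin{theorem}\label{line}
The system of Theorem \ref{main}, posed on $\R$, is globally wellposed in $H^s(\R)$ for every $s\ge0$, with uniqueness in the usual Bourgain class.
\end{theorem}

\begin{rem}
The lower bound in Theorem \ref{local} ignores dispersion, and Theorem \ref{main} shows that it cannot be improved for the class \eqref{K}. The matrix $A$ has to be indefinite, since otherwise the $H^1$ norm would stay bounded. Our system is built for the purpose and its dispersion coefficients are tuned to exact resonance. We make no claim about generic coefficients or about the two-component models above, and we do not know the smallest possible $N$.
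\end{rem}

\begin{rem}
We filter the oscillations as in Schochet \cite{Sch}, and remove the non-resonant terms by differentiation by parts as in \cite{BIT}. Passing energy through successive generations of resonant modes is the scheme of \cite{CKSTT}. The use of quadratic ``gates'', each delayed by the exponential amplification of a small seed, is due to Tao \cite{Tao}. The new ingredient is the gate \eqref{gate}. It is realized by a local Hamiltonian nonlinearity and overcomes difficulties (2) and (3) together.
\end{rem}

\subsection{A Diophantine tool}
We use the following case of Ridout's theorem \cite{Ri}.

\begin{lemma}\label{ridout}
If $\vartheta$ is a real algebraic irrational number, there is $c>0$ such that $|k-2^m\vartheta|\ge c\,2^{-m/4}$ for all integers $k$ and $m\ge0$.
\end{lemma}

\section{The system and its resonances}\label{s2}

We start with eight components $a$, each with a dispersion coefficient $\alpha_a$ and a base wave number $n_a$:
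\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cccc}
a&\cp_0&\cd_0&\cv_0&\cw_0&\cp_1&\cd_1&\cv_1&\cw_1\\\hline
\alpha_a&\frac5{27}&-4&\frac98&\frac18&\frac18&-20&\frac{28}{27}&-\frac49\\
n_a&3&1&2&2&4&1&3&3
\end{array}
\]
Each has a \emph{mirror} component $\tilde a$, with $\alpha_{\tilde a}=-\alpha_a$, $n_{\tilde a}=n_a$ and $\tilde{\tilde a}=a$. We take $A=\operatorname{diag}(\alpha_a)$. The couplings are listed below. The third column gives wave numbers $m_a+m_b=m_c$, and the fourth checks the resonance $\alpha_am_a^3+\alpha_bm_b^3=\alpha_cm_c^3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
&(a,b;c)&\text{wave numbers}&\text{frequencies}&\Gamma\\\hline
1&(\cv_0,\cd_0;\cp_0)&2+1=3&9-4=5&1\\
2&(\cw_0,\tilde\cd_0;\cp_0)&2+1=3&1+4=5&1\\
3&(\cv_0,\tilde\cw_0;\cp_1)&2+2=4&9-1=8&-2\\
4&(\cd_0,\tilde\cw_1;\cp_1)&1+3=4&-4+12=8&\delta\\\hline
5&(\cv_1,\cd_1;\cp_1)&3+1=4&28-20=8&2^{3/4}\\
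6&(\cw_1,\tilde\cd_1;\cp_1)&3+1=4&-12+20=8&2^{3/4}\\
7&(\cv_1,\tilde\cw_1;\cp_0)&3+3=6&28+12=40&-2^{7/4}\\
8&(\tilde\cd_1,\cd_0;\cw_1)&1+2=3&20-32=-12&2^{5/4}\delta
\end{array}
\]
Summing over the eight rows, we define
\[
F(U)=\sum\frac{\Gamma}{\sqrt{m_am_bm_c}}\,\big(u_au_bu_c+u_{\tilde a}u_{\tilde b}u_{\tilde c}\big).
\]
The system is invariant under $u_a(x)\mapsto-u_{\tilde a}(-x)$. By uniqueness it preserves the symmetry
\begin{equation}\label{mirror}
u_{\tilde a}(x)=-u_a(-x)\quad\text{for all }a,
\end{equation}
which we assume for all periodic solutions from now on.

For each monomial $u_au_bu_c$ of $F$, consider the cubic form
\[
\Phi=\alpha_ak_1^3+\alpha_bk_2^3+\alpha_ck_3^3\qquad\text{on the plane }k_1+k_2+k_3=0 .
\]

\begin{lemma}\label{zeros}
The real zero set of $\Phi$ is a finite union of simple lines, none of which is a line $k_i=0$. The only rational one is spanned by $(m_a,m_b,-m_c)$.
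\end{lemma}

\begin{proof}
Passing to the mirror monomial changes $\Phi$ into $-\Phi$. Except in rows 2 and 7, the three coefficients $\alpha$ do not all have the same sign. After relabelling, $\pm\Phi=\beta_1k_1^3+\beta_2k_2^3+\beta_3(k_1+k_2)^3$ with all $\beta_i>0$. This does not vanish on $k_2=0$, $k_1\neq0$, and for $k_2=1$ its derivative in $k_1$ is positive. Hence there is exactly one zero line. It is simple, and it is the one in the table. In rows 2 and 7 we have, respectively,
\begin{align*}
-216\,\Phi&=(k_1-2k_2)(13k_1^2+146k_1k_2+412k_2^2),\\
27\,\Phi&=(k_1-k_2)(23k_1^2+8k_1k_2-7k_2^2).
\end{align*}
The quadratic factors have discriminants $-108$ and $708$, and $708$ is not a square.
\end{proof}

A \emph{triad} is a triple of modes $(a,k_1),(b,k_2),(c,k_3)$ attached to a monomial of $F$, where the $k_i$ are nonzero integers with sum zero. We write $M=\max|k_i|$ and $\mu=\min|k_i|$. The \emph{chain modes} are the modes $(a,\pm2^mn_a)$ with $m\ge0$. The \emph{chain triads} are those with wave numbers $\pm2^m(m_a,m_b,-m_c)$, $m\ge0$. They consist of chain modes.

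\begin{lemma}\label{divisors}
For a small $c_0>0$, let $\cR$ be the set of triads with $|\Phi|<c_0M^2\mu^{-1/4}$. Then $M\asymp\mu$ on $\cR$, and every triad of $\cR$ containing a chain mode is a chain triad.
\end{lemma}

\begin{proof}
Outside small conic neighbourhoods of the zero lines we have $|\Phi|\gtrsim M^3$, so these triads are not in $\cR$. Inside such a neighbourhood, Lemma \ref{zeros} gives $M\asymp\mu$ and $|\Phi|\gtrsim M^2|k_l-\vartheta k_i|$ for any $i\ne l$, where $k_l=\vartheta k_i$ is the equation of the line.

Suppose that the mode with wave number $k_i$ is a chain mode. If $\vartheta$ is irrational, Lemma \ref{ridout} gives $|\Phi|\gtrsim M^2\mu^{-1/4}$. If $\vartheta$ is rational, either $|\Phi|\gtrsim M^2$ or $\Phi=0$. So, for $c_0$ small, a triad of $\cR$ containing a chain mode has wave numbers $\lambda(m_a,m_b,-m_c)$.

Each wave number in the table is the base wave number of its component, except for $\cp_0$ in row 7 and $\cd_0$ in row 8, where it is twice as large. Thus $|\lambda|=2^m$ with $m\ge0$, or $|\lambda|=1/2$ in row 7 or 8. The latter is impossible because both rows contain an odd wave number.
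\end{proof}

\section{The filtered equation and its normal form}

Let $Y=e^{tA\partial_x^3}U$, with Fourier coefficients $Y_a(k)=e^{-i\alpha_ak^3t}\hat u_a(k)$. Then
\begin{equation}\label{filtered}
\dot Y_c(k)=ik\sum\kappa\sum_{k_1+k_2=k}e^{i\Phi t}\,Y_a(k_1)Y_b(k_2).
\end{equation}
The first sum runs over the monomials $\kappa u_au_bu_c$ of $F$ containing $u_c$, and $\Phi$ is evaluated at $(k_1,k_2,-k)$. Let $\cQ(Y,Y)$ be the part of the right-hand side coming from triads in $\cR$. Summing over the other triads, set
\[
B_c(k)=\sum\kappa\sum\frac{k}{\Phi}\,e^{i\Phi t}\,Y_a(k_1)Y_b(k_2),\qquad Z=Y-B .
\]
The symmetry \eqref{mirror} reads $Y_{\tilde a}(k)=-\overline{Y_a(k)}$. It is inherited by $B$ and $Z$.

\begin{prop}\label{normal}
Let $1/4\le\gamma\le1$. As long as $\|U\|_{1/4}$ is sufficiently small, we have $\|B\|_1\lesssim\|U\|_{1/4}^2$, $\|Z\|_\gamma\asymp\|U\|_\gamma$, and
\[
\dot Z=\cQ(Z,Z)+R,\qquad\|R\|_\gamma\lesssim\|U\|_{1/4}^2\|U\|_\gamma .
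\]
Moreover $\|\cQ(f,g)\|_\gamma+\|\cQ(g,f)\|_\gamma\lesssim\|f\|_1\|g\|_\gamma$.
\end{prop}

\begin{proof}
The last estimate holds because the three wave numbers are comparable on $\cR$. Outside $\cR$ we have $M^2/|\Phi|\lesssim\mu^{1/4}$. This gives the bound on $B$, and hence the equivalence of norms. Differentiating $B$, we find
\[
R=\cQ(B,Y)+\cQ(Z,B)-\sum\kappa\sum\frac k\Phi e^{i\Phi t}\big(\dot Y_a(k_1)Y_b(k_2)+Y_a(k_1)\dot Y_b(k_2)\big).
\]
The first two terms are bounded by $C\|B\|_1\|U\|_\gamma$. In the term containing $\dot Y_a(k_1)$ we substitute \eqref{filtered}, writing $k_1=k_3+k_4$. Its norm is at most a constant times
\[
\sum|k_2+k_3+k_4|^\gamma\,\min\big(|k_2|,|k_3|+|k_4|\big)^{1/4}\,|Y(k_2)||Y(k_3)||Y(k_4)| .
\]
Distribute the power $\gamma$ among the three factors. In each case the power $1/4$ can be placed on a different factor, which gives $\|U\|_0\|U\|_{1/4}\|U\|_\gamma$. The remaining term is symmetric.
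\end{proof}

Write $Z=Z^c+Z^\perp$, where $Z^c$ is carried by the chain modes and $Z^\perp$ by the others. By Lemma \ref{divisors} the two parts interact only through $R$:
\begin{equation}\label{split}
\dot Z^c=\cQ(Z^c,Z^c)+R^c,\qquad\dot Z^\perp=\cQ(Z^\perp,Z^\perp)+R^\perp .
\end{equation}

\section{Explicit form of the resonant system}

\subsection{A chain of gates}
For $k>0$ write $Z_a(k)=i\sqrt k\,\zeta_a(k)$, so that $\zeta_{\tilde a}=\overline{\zeta_a}$. A chain triad at scale $2^m$ contributes
\[
\dot\zeta_a=2^{3m/2}\Gamma\,\zeta_c\overline{\zeta_b},\qquad
\dot\zeta_b=2^{3m/2}\Gamma\,\zeta_c\overline{\zeta_a},\qquad
\dot\zeta_c=-2^{3m/2}\Gamma\,\zeta_a\zeta_b .
\]
Let $c_j=\eps\,2^{-(j+1)/2}$ and $r_j=\eps\sigma^j$. For $j=2m+e$ with $e\in\{0,1\}$, define $p_j,d_j,v_j,w_j$ by
\begin{equation}\label{amplitudes}
\zeta_{\cp_e}=c_jp_j,\qquad\zeta_{\cd_e}=c_jd_j,\qquad\zeta_{\cv_e}=c_{j+1}v_j,\qquad\zeta_{\cw_e}=c_{j+1}w_j,
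\end{equation}
where each $\zeta_a$ is evaluated at $2^mn_a$. We put $u_j=(d_j,v_j,w_j)$ and call $G_j=(p_j,u_j,p_{j+1})$ the $j$-th \emph{gate}. Its wave numbers are $\asymp\sigma^{2j}$, and
\begin{equation}\label{norms}
\|Z^c\|_\gamma\asymp\eps\sum_{j\ge0}\sigma^{(2\gamma-1)j}\big(|p_j|+|u_j|\big).
\end{equation}

Since $2^{3j/4}c_{j+1}=r_j/2$ and $c_j^2=2c_{j+1}^2$, rows 1--3 and 5--7 give, with $v_{-1}=w_{-1}=0$,
\begin{equation}\label{chain}
\left\{\begin{aligned}
\dot p_j&=-\tfrac12r_j(v_jd_j+w_j\bar d_j)+r_{j-1}v_{j-1}\bar w_{j-1}+\cdots\\
\dot d_j&=\tfrac12r_j(p_j\bar v_j+\bar p_jw_j)+\cdots\\
\dot v_j&=r_j(p_j\bar d_j-p_{j+1}w_j)+\cdots\\
\dot w_j&=r_j(p_jd_j-\bar p_{j+1}v_j)+\cdots
\end{aligned}\right.
\end{equation}
The dots stand for terms of three kinds.
\begin{itemize}
\item \emph{Seeds}, from rows 4 and 8. For even $j$, $\dot w_{j+1}$ contains $\delta r_j\bar p_{j+1}d_j$. For odd $j$, $\dot d_{j+1}$ contains $\delta r_jw_jd_j$.
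\item \emph{Recoil terms}, the other contributions of these rows. They occur in $\dot d_j,\dot w_j,\dot p_{j+1}$ and are $O\big(\delta r_j(|u_j|+|p_{j+1}|)|u_{j+1}|\big)$.
\item \emph{Remainders}, from $R^c$. If $R_j$ is the sum of their moduli over the variables of $G_j$, then
\begin{equation}\label{Rj}
\eps\sum_j\sigma^{(2\gamma-1)j}R_j\lesssim\|R\|_\gamma .
\end{equation}
\end{itemize}

\subsection{The dynamics of one gate}
An isolated gate $G=(p,d,v,w,q)$ obeys
\begin{equation}\label{gate}
\begin{gathered}
p'=-\tfrac12(vd+w\bar d),\qquad d'=\tfrac12(p\bar v+\bar pw),\\
v'=p\bar d-qw,\qquad w'=pd-\bar qv,\qquad q'=v\bar w .
\end{gathered}
\end{equation}
This system is invariant under the \emph{gauge transformations}
\[
G\mapsto\big(e^{i\psi}p,\ e^{i\theta}d,\ e^{i(\psi-\theta)}v,\ e^{i(\psi+\theta)}w,\ e^{-2i\theta}q\big).
\]
In the variables $y=\Re d$, $\eta=\Im d$, $X=(v+w)/2$ and $\xi=(v-w)/2$, it splits into
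\begin{equation}\label{tan}
\begin{aligned}
p'&=-Xy-i\xi\eta,&y'&=\Re(p\bar X),\\
X'&=py-X\Re q+i\xi\Im q,\qquad&\Re q'&=|X|^2-|\xi|^2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{trans}
\eta'=\Im(p\bar\xi),\qquad\xi'=-ip\eta+\xi\Re q-iX\Im q,\qquad\Im q'=2\Im(\xi\bar X).
\end{equation}
We call $\Theta=(\eta,\xi,\Im q)$ the \emph{transverse part} of $G$. System \eqref{trans} is linear and homogeneous in $\Theta$ for any complex $p(s)$. On $\Theta=0$ the output $q$ is nondecreasing. Thus perturbations of the input $p$ do not excite the backward decay of $q$, which resolves difficulty (3).

\begin{lemma}\label{hetero}
System \eqref{gate} has a real solution $\cH=(P,D,V,V,Q)$, with $P^2+D^2=1$ and $D,Q>0$, such that
\begin{align*}
\cH(s)&=(1,e^s,e^s,e^s,0)+O(e^{2s})&&\text{for }s\le0,\\
\cH(s)&=(0,1,0,0,1)+O(e^{-s/3})&&\text{for }s\ge0 .
\end{align*}
With $\Lambda(s)=\sigma\int_{-\infty}^sQ$, the integrals $I_0=\frac14\int_\R e^{-\Lambda}QD$ and $I_1=\frac12\int_\R e^{-\Lambda}VD$ are positive.
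\end{lemma}

\begin{proof}
The equations are $P'=-VD$, $D'=PV$, $V'=PD-QV$, $Q'=V^2$. The equilibrium $(1,0,0,0)$ has eigenvalues $1,-1,0,0$. A branch of its unstable manifold has the stated expansion at $-\infty$. Along it, $P^2+D^2=1$ and $V^2+Q^2=D^2$. Since $Q$ is positive and nondecreasing, $D\ge Q>0$ and $V\in L^2(\R)$.

All derivatives of the solution are bounded, so $V\to0$ and then $V'\to0$ at $+\infty$. Hence $P\to0$ and $D,Q\to1$. The pair $(P,V)$ solves a linear system whose matrix tends to $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$. Its eigenvalues have real part $-1/2$, which gives the decay.

Clearly $I_0>0$. Since $VD=(1-P)'$, an integration by parts gives $I_1=\frac\sigma2\int Qe^{-\Lambda}(1-P)>0$.
\end{proof}

Gate $j$ therefore transfers its amplitude from $p_j$ to $p_{j+1}$, and seeds gate $j+1$ at size $\delta$ while doing so. The seed needs a time close to $L/\sigma$ to grow. Meanwhile the transverse part of gate $j$ grows at most like $\delta e^{s}$. It stays small because $\sigma>1$.

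\section{Propagation of the cascade}\label{s5}

Let $\eps U^*$ be the function with the symmetry \eqref{mirror} whose amplitudes, computed as in \eqref{amplitudes}, are $G_0=\cH(\log\rho)$, all other modes being zero. The trigonometric polynomial $U^*$ does not depend on $\eps$. Let $U_0$ be as in the last sentence of Theorem \ref{main}.

\begin{prop}\label{cascade}
If $\delta$ and then $\eps$ are small enough, there are times $0=\tau_0<\tau_1<\cdots$ and positive numbers $a_0=1,a_1,\dots$ such that $U$ is smooth on each $[0,\tau_j]$ and
\begin{equation}\label{stages}
\Big|\frac{a_{j+1}}{a_j}-1\Big|\le\frac1{100},\qquad\frac L2\le r_ja_j(\tau_{j+1}-\tau_j)\le L .
\end{equation}
On $[\tau_j,\tau_{j+1}]$ we have
\[
|p_j|^2+|d_j|^2\ge a_j^2/2,\qquad\|U\|_{1/4}\lesssim\eps,\qquad\|U\|_1\lesssim r_ja_j .
\]
\end{prop}

By \eqref{stages}, $r_ja_j$ grows by a factor at least $1.1$ at each stage. Consequently, at every time $t\geq\tau_i$ reached in the construction,
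\begin{equation}\label{horizon}
r_ia_i(t-\tau_i)\lesssim L .
\end{equation}

\subsection{The induction}
Past and future gates are measured by
\[
m_i^2=|p_i|^2+\tfrac12\big(|v_i|^2+|w_i|^2\big),\qquad\cT_j=\sum_{i>j}r_i\big(|u_i|+|p_{i+1}|\big),
\]
with $m_{-1}=0$. We propagate the following properties at time $\tau_j$.
\begin{itemize}
\item[(H1)] In a suitable gauge, $|G_j/a_j-\cH(-\ell_j)|\le\rho^{7/4}$ for some $\ell_j$ with $\rho/L\le e^{-\ell_j}\le L\rho$. In the same gauge, the transverse part of $G_j/a_j$ is at most $\delta L^2$.
\item[(H2)] $\cT_j\le\delta\rho\,r_ja_j$.
\item[(H3)] If $j\ge1$, then $m_{j-1}\le\delta^{0.15}a_{j-1}$ and $|d_{j-1}|\le\frac32a_{j-1}$.
\end{itemize}
They hold for $j=0$, because $\|Z(0)-\eps U^*\|_1\lesssim\eps^2$. For the same reason $\|Z^\perp(0)\|_1\lesssim\eps^2$.

Assume that $\tau_j$ has been reached. We use the time
\[
s=r_ja_j(t-\tau_j)-\ell_j,
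\]
and define $\tau_{j+1}$ by $s=s_*:=0.99L/\sigma$. Then
\[
\delta e^{\sigma s_*}=\rho,\qquad0.83L<s_*,\qquad s_*+\ell_j\le0.8425L+\log L .
\]
This gives the second part of \eqref{stages}. Write
\[
G_j/a_j=(p,d,v,w,q),\qquad G_{j+1}/a_j=(q,u_+,q_+),\qquad u_+=(d_+,v_+,w_+).
\]
For $G_j$ we use the gauge of (H1). This fixes the angle $\psi$ for $G_{j+1}$, and we choose its angle $\theta$ so that the seed keeps the form given above.

We argue by continuity on $[-\ell_j,s_*]$, under the following assumptions, which are also part of the induction for the earlier stages.
\begin{itemize}
\item[(B1)] $|G_j/a_j-\cH(s)|\le\rho^{1/2}$ and $|X|\le Le^{-s/3}+\delta^{0.14}$.
\item[(B2)] $|u_+|+|q_+|\le\rho^{1/2}$ and $\cT_{j+1}\le2\delta\rho\,r_ja_j$.
\item[(B3)] $m_i\le\delta^{1/8}a_i$ and $|d_i|\le2a_i$ for $i<j$.
\item[(B4)] $\|U\|_{1/4}\le\eps^{3/4}$ and $\int_0^t\|Z^\perp\|_1\le1$.
\end{itemize}
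They hold strictly at $\tau_j$, by (H1)--(H3) and the previous stage. Steps 1--6 improve each of them. Step 1 also bounds $\|\partial_xU\|_{L^\infty}$, so the solution continues up to $\tau_{j+1}$ by Theorem \ref{local}. Step 7 recovers (H1)--(H3).

\subsection{Proof of Proposition \ref{cascade}}\

\medskip\noindent\emph{Step 1: the non-resonant terms.}
By (B1)--(B3), the variables of gate $i$ are $O(a_i)$ for $i\le j$, and those of gate $j+1$ are $O(a_j)$. Since $\sigma^{1/2}>1.09$, \eqref{norms} and (B2) give
\[
\|Z^c\|_{1/4}\lesssim\eps,\qquad\|Z^c\|_{3/4}\lesssim\sigma^{-j/2}r_ja_j,\qquad\|Z^c\|_1\lesssim r_ja_j .
\]
Summing over the stages, we get
\[
t\lesssim L/\eps,\qquad\int_0^t\|Z^c\|_{3/4}\lesssim L,\qquad\int_0^t\|Z^c\|_1\lesssim(j+1)L .
\]
By \eqref{split}, Proposition \ref{normal} and (B4),
\[
\frac d{dt}\|Z^\perp\|_\gamma\lesssim\big(\|Z^\perp\|_1+\eps^{3/2}\big)\|Z^\perp\|_\gamma+\eps^{3/2}\|Z^c\|_\gamma .
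\]
Gronwall's lemma yields $\|Z^\perp\|_{3/4}\lesssim\eps^{3/2}L$ and $\|Z^\perp\|_1\lesssim\eps^{3/2}(j+1)L$. Therefore
\[
\int_0^t\|Z^\perp\|_1\lesssim\eps^{1/2}L^2,\qquad\|U\|_{1/4}\lesssim\eps,\qquad\|U\|_1\lesssim r_ja_j,
\]
which improves (B4).

We also obtain $\int_0^t\|R\|_{3/4}\lesssim\eps^{3/2}L$ and $\|R\|_1\lesssim\eps^{3/2}r_ja_j$. For $\eps$ small, \eqref{Rj} gives
\begin{equation}\label{rem}
\int_0^tR_i\le\delta^2\sigma^{-i/2}\quad(i\geq0),\qquad\sum_ir_iR_i\lesssim\eps^{3/2}r_ja_j .
\end{equation}
As $a_i\ge\sigma^{-i/2}$, the remainders in the normalized equations of gates $j$ and $j+1$ have $L^1(ds)$ norm $O(\delta^2)$. We denote any such term by $\fr$.

\medskip\noindent\emph{Step 2: the past gates.}
Let $i<j$ and $t\ge\tau_{i+1}$. In the derivative of $m_i^2$, the terms of \eqref{chain} containing $d_i$ cancel. Hence
\[
\dot m_i\le r_i|p_{i+1}|\,m_i+Cr_i\big(m_{i-1}^2+\delta a_i^2\big)+CR_i .
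\]
We use (B1) during stage $i+1$, and (B3) with \eqref{horizon} afterwards. This gives $\int_{\tau_{i+1}}^tr_i|p_{i+1}|\le\ell_{i+1}+C$. By (H3) at time $\tau_{i+1}$,
\[
m_i\lesssim L\rho^{-1}\big(\delta^{0.15}+L\delta^{1/4}\big)a_i\lesssim L\delta^{0.14}a_i .
\]
Also $|\dot d_i|\lesssim r_i(m_i^2+\delta a_i^2)+R_i$, so $|d_i|\le\big(\frac32+CL\delta^{1/4}\big)a_i$. This improves (B3).

\medskip\noindent\emph{Step 3: the next gate.}
Set
\[
h=\tfrac14(2d_++\bar v_++w_+),\qquad g=\tfrac14(2d_+-\bar v_+-w_+),\qquad n=\tfrac12(w_+-\bar v_+).
\]
Then $d_+=h+g$, $\bar v_+=h-g-n$ and $w_+=h-g+n$. We have $|q-Q|+|q_+|\lesssim\rho^{1/2}$, and the recoil of gate $j+2$ is $O(\delta^2)$ by (B2). Thus
\[
h'=\sigma Qh+\delta S+E_1,\qquad g'=-\sigma Qg+O(\delta D)+E_2,\qquad n'=O(\delta D)+E_3,
\]
where $E_l=O\big(\rho^{1/2}(|u_+|+\delta)\big)+\fr$. Here $S=QD/4$ for even $j$ and $S=VD/2$ for odd $j$.

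Initially $|u_+|+|q_+|\lesssim\delta\rho$, by (H2). Since $\Lambda=\sigma s^++O(1)$, Gronwall's lemma gives
\begin{equation}\label{next}
|u_+|\lesssim\delta e^{\sigma s^+}\le\rho,\qquad\int|u_+|^2ds\lesssim\rho^2 .
\end{equation}
As $q_+'=\sigma v_+\bar w_++O(\delta^2)+\fr$, we get $|q_+|\lesssim\rho^2$. This improves the first part of (B2).

Now insert \eqref{next} in Duhamel's formula for $h$. With $e\in\{0,1\}$ the parity of $j$, Lemma \ref{hetero} shows that, once $s_*$ is reached,
\begin{equation}\label{seed}
h(s_*)=\delta e^{\Lambda(s_*)}\big(I_e+O(\rho^{1/2}L)\big),\qquad\text{so}\qquad|h(s_*)|\asymp\rho .
\end{equation}

\medskip\noindent\emph{Step 4: the later gates.}
Let $\mathsf t=\cT_{j+1}/(r_ja_j)$. Consider the quadratic terms in the equations for $u_i$ and $p_{i+1}$, $i\ge j+2$. Except for the seed of gate $j+2$, each is a product of two variables counted in $\cT_{j+1}$, or of one such variable and $p_{j+2}$. That seed is $O(\delta\rho^2)$ by Step 3. Using \eqref{rem} and $r_ja_j\ge\eps$, we find
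\[
\mathsf t'\lesssim(\mathsf t+|q_+|)\,\mathsf t+\delta\rho^2+\eps^{1/2}.
\]
With (H2) this gives $\mathsf t\le1.01\,\delta\rho$, which improves the rest of (B2).

\medskip\noindent\emph{Step 5: the transverse part of the current gate.}
The vector $(p,d,v,w,q)$ solves \eqref{gate} up to the following terms:
\begin{itemize}
\item $O(\delta)+\fr$ in each equation;
\item $O(\delta^{1/4})$ in $p'$, coming from gate $j-1$, by (B3);
\item $-\frac\sigma2(v_+d_++w_+\bar d_+)$ in $q'$.
\end{itemize}
Let $q^\flat$ be the primitive of the last term which vanishes at $-\ell_j$. By \eqref{next}, $|q^\flat|\lesssim\min(\rho^2,\delta^2Le^{2\sigma s^+})$.

Put $\Theta^\flat=(\eta,\xi,\Im(q-q^\flat))$. The perturbation of $p'$ does not enter \eqref{trans}, so in the Euclidean norm
\[
|\Theta^\flat|'\le\big(|p|+|\Re q|+3|X|\big)|\Theta^\flat|+|q^\flat||X|+C\delta+|\fr| .
\]
By (B1) and Lemma \ref{hetero}, the coefficient is $1+O(e^{-|s|/3}+\rho^{1/2})$. The propagator from $s'$ to $s$ is therefore $O(e^{s-s'})$. Using (H1) and the bound on $X$ in (B1), we obtain
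\begin{align*}
|\Theta^\flat(s)|&\lesssim\delta L^2e^{s+\ell_j}+\int_0^{s^+}e^{s-s'}\,\delta^2Le^{2\sigma s'}\big(Le^{-s'/3}+\delta^{0.14}\big)ds'\\
&\lesssim L^3\delta^{0.1575}+L^2\rho^2\big(e^{-s_*/3}+\delta^{0.14}\big).
\end{align*}
In the last line we used $2\sigma>4/3$. Since $\rho^2=\delta^{0.02}$, it follows that
\begin{equation}\label{small}
|\eta|+|\xi|\le\delta^{0.155},\qquad|\Im q|\lesssim\rho^2 .
\end{equation}

\medskip\noindent\emph{Step 6: the remaining part of the current gate.}
Let $\Delta=(p-P,\ y-D,\ X-V,\ \Re q-Q)$. By \eqref{tan} and \eqref{small},
\[
\Delta'=\mathcal A(s)\Delta+O(|\Delta|^2+\rho^2)+\fr,
\]
where $\mathcal A(s)$ is the linearization of \eqref{tan} along $\cH$, with $\xi=\eta=\Im q=0$.

The matrix $\mathcal A(s)$ converges exponentially at both ends. The limit at $-\infty$ has norm $1$. The limit at $+\infty$ is zero on $(y,\Re q)$ and equals $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ on $(p,X)$, so it generates a bounded semigroup. The propagator from $s'$ to $s\ge s'$ is thus $O\big(e^{\min(s,0)-\min(s',0)}\big)$.

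We treat $|\Delta|^2$ as a perturbation of the coefficients, of size $\rho^{1/2}$ on an interval of length at most $L$. Then (H1) gives
\[
|\Delta|\lesssim L\rho^{-1}\big(\rho^{7/4}+L\rho^2\big)\lesssim L\rho^{3/4}.
\]
Together with \eqref{small}, this improves the first part of (B1).

For $s\ge0$, the pair $(p,X)$ solves a linear system whose matrix is $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)+O(e^{-s/3}+\rho^{1/2})$. Its source is $O(\delta^{0.17})+\fr$, by \eqref{small}. Hence
\begin{equation}\label{decay}
|p|+|X|\lesssim e^{-s/3}+\delta^{0.17}\qquad(s\ge0).
\end{equation}
This improves the second part of (B1), which is trivial for $s\le0$. The continuity argument is closed, and all the estimates hold up to $s_*$.

\medskip\noindent\emph{Step 7: passing to the next stage.}
Define $a_{j+1}=|q(s_*)|\,a_j$. Then $a_{j+1}/a_j=1+O(\rho^{1/2})$, which completes \eqref{stages}. Property (H3) follows from \eqref{small}, \eqref{decay} and (B1). Property (H2) follows from Step 4, because $r_{j+1}a_{j+1}\ge1.1\,r_ja_j$.

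It remains to prove (H1). Normalize gate $j+1$ by $a_{j+1}$ instead of $a_j$, and choose its angle $\psi$ so that its input becomes $p_+=q/q(s_*)$. This rotation is by an angle $O(\rho^{1/2})$, so \eqref{seed} still gives $|h(s_*)|\asymp\rho$. The angle $\theta$ multiplies $h$ by $e^{i\theta}$, and we choose it so that $h(s_*)>0$. Define $\ell_{j+1}$ by $e^{-\ell_{j+1}}=h(s_*)$.

We have $|q'|\lesssim|v||w|+|u_+|^2+\delta+|\fr|$. So \eqref{next}, \eqref{small} and \eqref{decay} imply
\begin{equation}\label{pump}
|p_+(s)-1|\lesssim e^{-2s/3}+\rho^2\qquad(0\le s\le s_*).
\end{equation}
With $\sigma'=\sigma a_{j+1}/a_j$, the quantities $g'+\sigma'g$ and $n'$ are $O\big((|p_+-1|+|q_+|)|u_+|+\delta\big)+\fr$. Integrating from $s=0$, we get
\[
|g(s_*)|+|n(s_*)|\lesssim\delta L+\rho\,e^{-2s_*/3}+\rho^3\lesssim\rho^3 .
\]
Therefore $G_{j+1}(\tau_{j+1})/a_{j+1}=(1,h,h,h,0)+O(\rho^2)=\cH(-\ell_{j+1})+O(\rho^2)$. This is the first part of (H1).

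The transverse part of gate $j+1$ is equivalent to $\Theta_+=(\Im h,\Im g,\Re n,\Im q_+)$. In these coordinates, \eqref{trans} reads
\[
\Theta_+'=\sigma'\big(\operatorname{diag}(1,-1,0,0)+E\big)\Theta_++O(\delta)+\fr,\qquad|E|\lesssim|p_+-1|+|q_+|+|u_+| .
\]
By \eqref{pump} and Step 3, we can fix an absolute constant $s_0$ so large that $\int_{s_0}^{s_*}|E|$ is below any prescribed absolute constant. Step 3 also gives $|\Theta_+(s_0)|\lesssim\delta$.

Our gauge has $\Im h(s_*)=0$. We integrate the first component backward from $s_*$, and the other three forward from $s_0$. All the kernels are bounded by $1$, so
\[
\sup_{[s_0,s_*]}|\Theta_+|\le C\delta L+\tfrac12\sup_{[s_0,s_*]}|\Theta_+| .
\]
This proves the second part of (H1) and closes the induction. The bounds on $U$ were proved in Step 1. The lower bound on $|p_j|^2+|d_j|^2$ follows from (B1) and $P^2+D^2=1$. \qed

\section{Proofs of the main results}

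We now fix $\delta$ as in Proposition \ref{cascade}. Constants may depend on it.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{stages}, the times $\tau_j$ converge to a limit $T\asymp1/\eps$, and
\[
T-t\asymp(r_ja_j)^{-1}\qquad\text{for }t\in[\tau_j,\tau_{j+1}].
\]
The solution is smooth on $[0,T)$. Proposition \ref{cascade} gives the upper bounds on $\|\partial_xU\|_{L^\infty}$ and $\|U\|_{C^{1/4}}$.

For $t\in[\tau_j,\tau_{j+1}]$, one of $|p_j|$, $|d_j|$ is at least $a_j/2$. Recall that $\|Y-Z\|_1\lesssim\eps^2$ and $r_ja_j\ge\eps$. So there are a component $a$ and a wave number $k\asymp\sigma^{2j}$ such that $|k||\hat u_a(k)|\gtrsim r_ja_j$. It follows that
\[
\|\partial_xU(t)\|_{L^\infty}\gtrsim\frac1{T-t},\qquad\|U(t)\|_{H^{2/3}}\gtrsim\eps\,\sigma^{j/3}a_j\ge\eps\,(0.99\,\sigma^{1/3})^j .
\]
Since $0.99\,\sigma^{1/3}>1$, both norms tend to infinity, and $T^\star=T$.
\end{proof}

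\begin{proof}[Proof of Theorem \ref{line}]
We follow the method of Kenig, Ponce and Vega \cite{KPV}. Let $X^{s,\beta}_a$ be the space with norm $\|\langle\xi\rangle^s\langle\tau-\alpha_a\xi^3\rangle^\beta\hat u\|_{L^2_{\tau,\xi}}$, and fix $\frac12<\beta<\frac23$. For every monomial $u_au_bu_c$ of $F$, taken in any order, we claim that
\begin{equation}\label{bilinear}
\|\partial_x(uv)\|_{X^{0,-1/3}_c}\lesssim\|u\|_{X^{0,\beta}_a}\|v\|_{X^{0,\beta}_b}.
\end{equation}
By the Cauchy--Schwarz inequality and integration in the time frequency, it suffices to bound, uniformly in $(\tau,\xi)$,
\[
\frac{\xi^2J}{\langle\tau-\alpha_c\xi^3\rangle^{2/3}},\qquad J=\int_\R\frac{d\xi_1}{\langle\tau-\alpha_a\xi_1^3-\alpha_b(\xi-\xi_1)^3\rangle^{2\beta}} .
\]
The polynomial in $\xi_1$ is cubic with leading coefficient $\alpha_b-\alpha_a\ne0$, so $J\lesssim1$. This settles the cases $|\xi|\le1$ and $|\tau-\alpha_c\xi^3|\ge c_1|\xi|^3$, for any fixed $c_1>0$.

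In the remaining case the polynomial equals $\xi^3\big(\nu-\varphi(\xi_1/\xi)\big)$, where $|\nu|<c_1$ and
\[
\varphi(z)=\alpha_az^3+\alpha_b(1-z)^3-\alpha_c .
\]
By Lemma \ref{zeros}, the real zeros of $\varphi$ are simple. For $c_1$ small, $|\varphi(z)-\nu|$ is therefore bounded below by a fixed multiple of the distance from $z$ to the real zeros of $\varphi-\nu$. Hence $J\lesssim\xi^{-2}$, which proves \eqref{bilinear}.

Since $-1/3>\beta-1$, the standard contraction argument gives a local solution in $L^2$, on a time interval depending only on $\|U_0\|_{L^2}$. The inequality $\langle\xi\rangle^s\lesssim\langle\xi_1\rangle^s+\langle\xi-\xi_1\rangle^s$ shows that $H^s$ regularity persists on the same interval. Conservation of the $L^2$ norm then makes the solution global.
\end{proof}

\end{document}
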